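\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{exmp}[remark]{\bf Example}

\title[\null]{Finite predictor coefficients of multivariate stationary processes at the cost of the fast Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finite predictor coefficients of a general multivariate stationary process can be computed in the time of a fixed number of fast Fourier transforms. If the covariance matrix of $n$ observations has its eigenvalues between $2^{-b}$ and $2^b$, then the coefficients are obtained to $b$ bits with $O(n\log n+n\log^2 b)$ arithmetic operations. This is $O(n\log n)$ whenever the condition number and the inverse of the error are polynomial, or even quasi-polynomial, in $n$, and it improves in this range on the $O(n\log^2 n)$ bound of the superfast algorithms. No smoothness or rationality of the spectral density is assumed. The same bound holds for arbitrary block Toeplitz systems and for the exact Gaussian likelihood, and there is a corresponding bound for the bit complexity. We also compute the first $n$ partial autocorrelations with $O(n\log n\log b)$ operations.
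\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For $d\in\N$, let $\{X_k:k\in\Z\}$ be a $\C^d$-valued, centered, weakly stationary process with autocovariance function $\gamma(k):=E[X_kX_0^*]$, and suppose that the block Toeplitz matrix
\[
T_n:=(\gamma(j-l))_{0\le j,l<n}\in\C^{dn\times dn}
\]
is positive definite. The best linear predictor of $X_0$ from $X_{-n},\dots,X_{-1}$ is then $\phi_{n,1}X_{-1}+\cdots+\phi_{n,n}X_{-n}$, where the finite predictor coefficients $\phi_{n,j}\in\C^{d\times d}$ solve the Yule--Walker equation
\begin{equation}
T_n(\phi_{n,n},\dots,\phi_{n,1})^*=(\gamma(n),\dots,\gamma(1))^*.
\label{eq:YW}
\end{equation}
For ARMA processes, Inoue \cite{I1} found a closed-form solution that can be evaluated with $O(n)$ operations, and in \cite{I2} he treated arbitrary right-hand sides. These algorithms depend on the rationality of the spectral density. For more general processes the known explicit representations \cite{IKP} are infinite series. The Durbin--Levinson recursion takes $O(n^2)$ operations, and the superfast algorithms, which date from 1980 \cite{BA,BGY,Mo}, take $O(n\log^2n)$. Multiplying a vector by $T_n$, on the other hand, takes only $O(n\log n)$.

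Our purpose is to close the gap between solving and multiplying, for computation to a prescribed accuracy. One integer $b$ will measure both the accuracy and the conditioning. Our only assumption on the process is
\begin{equation}
2^{-b}I\le T_n\le 2^bI,\qquad b\ge\log_2(4dn).
\label{eq:B}
\end{equation}
The main result, Theorem \ref{thm:main} below, states that $T_n^{-1}y$ and $\det T_n$ can be computed to $b$ bits with
\[
\mbox{$d^2+2d$ discrete Fourier transforms of length $n$ and $O(n\log^2b)$ further operations.}
\]
The total is $O(n\log n)$ as long as $b\le 2^{\sqrt{\log n}}$. For the usual models, including those with long memory or with zeros in the spectrum, one can take $b=O(\log n)$ (Example \ref{exmp:cond}), and the second term is only $O(n(\log\log n)^2)$. For $d=1$, the leading cost is thus three Fourier transforms, the same as for a circulant system. The order of this cost cannot be lowered unless that of the Fourier transform itself is lowered (Remark \ref{rem:opt}).

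The saving does not rely on operations with very long numbers. Theorem \ref{thm:bit} gives the bit complexity $O(nb\log n+nb\log^{O(1)}b)$, whose first term is the cost of one multiplication of integers as long as the input. As applications, we evaluate the exact Gaussian likelihood, and solve non-Hermitian and rectangular block Toeplitz systems, in $O(n\log n)$ operations in the same range of $b$. By a second argument we obtain all the partial autocorrelations and innovations up to time $n$ with $O(n\log n\log b)$ operations (Theorem \ref{thm:pacf}), where the generalized Schur algorithm \cite{AG} uses $O(n\log^2n)$.

The proof of the main result starts from two known facts. The Fourier transform turns $T_n$ into a Cauchy-like matrix (see \cite{GKO,Pa1}), and the off-diagonal blocks of that matrix are close to matrices of low rank \cite{MRT,CGSXZ}. We divide the frequencies into cells whose length $s$ is a fixed power of $b$. A cell interacts with the rest of the matrix through only $q=O(b\log s)$ channels, so that it can be replaced by a small matrix of order $O(q)$. Forming that matrix column by column would require a number of solves proportional to $q$ in each cell, and this would already exceed our budget. The key observation, Lemma \ref{lem:key}, is that the small matrix satisfies a displacement equation of bounded rank if the channels are chosen by rational interpolation. A bounded number of solves then determines all its entries.

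We now compare this with earlier numerical methods. Conjugate gradients and Newton's iteration (see \cite{Pa1}) cost $O(n\log n)$ per step, but the number of steps grows with the accuracy and the condition number. For a class of long-memory processes, Chen et al.\ \cite{CHL} obtain $O(n\log^{5/2}n)$ by preconditioning. Geoga \cite{Ge} computes likelihoods quickly by exploiting the piecewise smoothness of the spectral density. The closest work is that on rank-structured solvers \cite{MRT,CGSXZ,XXG,XXCB,Pa2,BKW}, which apply to all Toeplitz matrices. Their cost per unknown grows like a power of $b$, whereas ours, apart from the Fourier transforms, is $O(\log^2b)$. For matrix--vector products, the idea of accelerating the multipole method by fast polynomial arithmetic is due to Pan, Reif and Tate \cite{PRT}; see also \cite{Re}. We know of no earlier bound $o(n\log^2n)$ for solving all polynomially conditioned Toeplitz systems to polynomial accuracy, even for $d=1$.

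Two limitations should be stated. We do not improve the bound $O(n\log^2n)$ for the exact solution over an arbitrary field. Moreover, our cells are long, so that the result is an asymptotic one and we make no claim about practical running times.

The plan is as follows. Section \ref{sec:2} fixes the cost model and recalls the doubling recursion. In Section \ref{sec:3} we pass from $T_n$ to a Pick matrix, and in Section \ref{sec:4} we construct the matrices from which the algorithm is built. Section \ref{sec:5} contains the main result and Section \ref{sec:6} its applications. The longer proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:2}

We write $\T$ for the unit circle, $\D$ for the open unit disk, and $\Vert\cdot\Vert$ for the spectral norm. Block rows and columns are numbered from $0$, and $e_j$ is the block column with $I_d$ in position $j$ and zeros elsewhere. A scalar $m\times m$ matrix $Z$ acts on $\C^{dm}$ as $Z\otimes I_d$. The shift $S$ is given by $(Sv)_0=0$ and $(Sv)_j=v_{j-1}$ for $j\ge1$.

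The integers $d$ and $r$ are fixed, and $J$ is a Hermitian $r\times r$ matrix with $\Vert J\Vert\le1$. The positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $d$ and $r$.

An \emph{operation} is an arithmetic operation or a conjugation on complex numbers. Elementary constants depending only on $n$ and $b$, such as roots of unity, are regarded as given, except in Theorem \ref{thm:bit}. To compute a matrix \emph{to $b$ bits} means with error at most $2^{-b}$ in norm; for a determinant we mean the relative error. Replacing $b$ by $Cb$ changes none of our bounds, and we do so freely. We use two classical facts (see \cite{GG,Pa1}).
\begin{itemize}
\item[(F1)] A discrete Fourier transform (DFT) of length $m$, or the product of an $m\times m$ Toeplitz matrix and a vector, takes $O(m\log 2m)$ operations. A cyclic convolution of length $m$ with a filter of length $m'\le m$ takes $O(m\log 2m')$.
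\item[(F2)] With $O(q\log^22q)$ operations one can multiply $q$ linear factors, bring a sum of $q$ simple fractions to a common denominator, or evaluate a polynomial of degree at most $q$ at $q$ points. Hence a $q\times q$ Cauchy matrix $(1/(\xi_j-a_p))$ can be applied to a vector at the same cost.
\end{itemize}

For an $m\times m$ matrix $Z$ of spectral radius less than one and $G\in\C^{dm\times r}$, we define
\begin{equation}
\mcA_Z(G):=\sum_{k=0}^\infty Z^k(I-Z)GJG^*(I-Z)^*(Z^*)^k.
\label{eq:AZ}
\end{equation}
This is the unique solution $A$ of $A-ZAZ^*=(I-Z)GJG^*(I-Z)^*$, or equivalently of
\begin{equation}
\Omega A+A\Omega^*=GJG^*,\qquad \Omega:=(I-Z)^{-1}-\tfrac12I.
\label{eq:Lyap}
\end{equation}
When the index set is split into two consecutive intervals, we mark the corresponding blocks by the subscripts $1$ and $2$. The next proposition is a standard part of displacement theory.

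\begin{proposition}\label{prop:disp}
Let $Z$ be lower triangular and let $A=\mcA_Z(G)$ be positive definite. Then $A^{-1}=\mcA_{Z^*}(A^{-1}G)$, $A_{11}=\mcA_{Z_{11}}(G_1)$, and
\[
A_{22}-A_{21}A_{11}^{-1}A_{12}=\mcA_{Z_{22}}(G_2-A_{21}A_{11}^{-1}G_1).
\]
\end{proposition}

\begin{proof}[\bf Proof]
For the first equality, multiply (\ref{eq:Lyap}) by $A^{-1}$ on both sides. The second is the upper left block of (\ref{eq:Lyap}), since $\Omega$ is lower triangular. For the third, let $L:=(-A_{21}A_{11}^{-1},I)$ and let $A'$ be the Schur complement. The two blocks of $AL^*$ are $0$ and $A'$, so that $L\Omega AL^*=\Omega_{22}A'$. Now multiply (\ref{eq:Lyap}) by $L$ on the left and by $L^*$ on the right.
\end{proof}

Proposition \ref{prop:disp} gives a version of the \emph{doubling recursion} of \cite{BA,Mo}, which receives $G$ and returns $Y=A^{-1}G$. If $m=1$, it computes $Y$ directly. Otherwise it splits the indices into two nearly equal halves and proceeds as follows.
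\begin{enumerate}
\item Obtain $Y_1$ by a call with input $G_1$.
\item Put $G_2':=G_2-A_{21}Y_1$.
\item Obtain $Y_2$ by a call with input $G_2'$.
\item Return the matrix with blocks $Y_1-\mcA_{Z_{11}^*}(Y_1)A_{12}Y_2$ and $Y_2$.
\end{enumerate}
By the quotient property of Schur complements, the call that treats an interval $\Lambda$ has the matrix and the input
\begin{equation}
A_{\Lambda\Lambda}-A_{\Lambda\Pi}A_{\Pi\Pi}^{-1}A_{\Pi\Lambda},\qquad
G_\Lambda-A_{\Lambda\Pi}A_{\Pi\Pi}^{-1}G_\Pi,
\label{eq:calls}
\end{equation}
where $\Pi$ is the set of indices preceding $\Lambda$. For $\Lambda=\{k\}$, we call these the $k$th \emph{pivot} and the $k$th \emph{reduced row}, and we count them among the outputs. The determinant of $A$ is the product of the determinants of the pivots.

\begin{lemma}\label{lem:err}
Let $m\le 2n\le 2^b$, and let $Z$ be either $S$ or a diagonal matrix with entries of modulus $e^{-1/n}$. Suppose that $2^{-b}I\le\mcA_Z(G)\le2^bI$ and $\Vert G\Vert\le2^b$. Let $\mu\ge Cb\log 2m$. If steps $(2)$ and $(4)$ and the calls of size one are all carried out with error at most $2^{-\mu}$, then every output has error at most $2^{-\mu/3}$.
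\end{lemma}

The proof is in Appendix \ref{app:A}. The lemma is needed only for Theorems \ref{thm:bit} and \ref{thm:pacf}.

\section{Correspondence between Toeplitz matrices and Pick matrices}\label{sec:3}

We put
\[
z_j:=e^{(2\pi ij-1)/n},\qquad \mcF:=n^{-1/2}(z_j^k)_{0\le j,k<n},\qquad
\kappa(z,\zeta):=\frac1{1-z\bar\zeta}.
\]
The matrix $\mcF$ is the unitary DFT times $\diag(e^{-k/n})$. Its singular values lie in $[e^{-1},1]$, and $\vert\det\mcF\vert^2=e^{-(n-1)}$. Since $z_j^n=e^{-1}$, we have
\begin{equation}
\mcF S_\circ=Z\mcF,\qquad\mbox{where }S_\circ:=S+e^{-1}e_0e_{n-1}^*,\quad Z:=\diag(z_j).
\label{eq:intertw}
\end{equation}
By a \emph{Pick matrix} we mean a matrix $\Gamma\in\C^{dn\times dn}$ with blocks
\begin{equation}
\Gamma_{jl}=\kappa(z_j,z_l)\,g_jJg_l^*,\qquad g_j\in\C^{d\times r}.
\label{eq:Pick}
\end{equation}

\begin{proposition}\label{prop:pick}
If $T-S_\circ TS_\circ^*=HJH^*$, then $\mcF T\mcF^*$ is the Pick matrix whose $g_j$ are the block rows of $\mcF H$. For $T=T_n$, this holds with $r=2d$, $H=(u,e_0)$ and $J=\left(\begin{smallmatrix}0&I_d\\ I_d&0\end{smallmatrix}\right)$, where
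\[
u_0:=\tfrac12(1-e^{-2})\gamma(0),\qquad u_j:=\gamma(j)-e^{-1}\gamma(j-n),\quad 1\le j<n.
\]
\end{proposition}

\begin{proof}[\bf Proof]
By (\ref{eq:intertw}), $\Gamma=\mcF T\mcF^*$ satisfies $\Gamma-Z\Gamma Z^*=(\mcF H)J(\mcF H)^*$, which is (\ref{eq:Pick}). The block $(j,l)$ of $S_\circ T_nS_\circ^*$ is $\gamma(j-l)$ if $j,l\ge1$, is $e^{-1}\gamma(j-n)$ if $j>l=0$, and is $e^{-2}\gamma(0)$ if $j=l=0$. Hence $T_n-S_\circ T_nS_\circ^*=ue_0^*+e_0u^*$.
\end{proof}

In the rest of this section and in the next one, $\Gamma$ is a Pick matrix, given by its $g_j$, such that
\begin{equation}
2^{-b}I\le\Gamma\le2^bI,\qquad \Vert g_j\Vert\le2^b,\qquad b\ge\log_2(4dn).
\label{eq:P}
\end{equation}
For an interval $\Lambda\subset\{0,\dots,n-1\}$, we write $\Gamma_\Lambda$ and $Z_\Lambda$ for the principal submatrices.

\begin{lemma}\label{lem:cell}
Let $\Lambda$ have $m$ elements. With $O(m\log^22m)$ operations one can compute $\det\Gamma_\Lambda$ and a matrix $H_\Lambda$ with $r$ columns such that
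\begin{equation}
\Gamma_\Lambda^{-1}-Z_\Lambda^*\Gamma_\Lambda^{-1}Z_\Lambda=H_\Lambda JH_\Lambda^*.
\label{eq:invgen}
\end{equation}
After that, $\Gamma_\Lambda^{-1}$ can be applied to a vector with $O(m\log 2m)$ operations.
\end{lemma}

\begin{proof}[\bf Proof]
We have $\Gamma_\Lambda=\mcA_{Z_\Lambda}(G)$, where $G$ has block rows $g_j/(1-z_j)$. Since $\kappa(z_j,z_l)$ depends only on $j-l$, any matrix $\mcA_{Z_\Lambda}(\cdot)$ or $\mcA_{Z_\Lambda^*}(\cdot)$ is applied to a vector by $r$ Toeplitz products of order $m$ and $O(m)$ other operations. The same holds on subintervals. Each level of the doubling recursion therefore costs $O(m\log 2m)$. From its output $Y$ we get $\Gamma_\Lambda^{-1}=\mcA_{Z_\Lambda^*}(Y)$ and $H_\Lambda=(I-Z_\Lambda^*)Y$.
\end{proof}

\section{Building block matrices}\label{sec:4}

In this section, we approximate $\Gamma$ by a matrix $D+UMU^*$, where $D$ and $U$ are block diagonal and $M$ is much smaller than $\Gamma$.

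To a proper subinterval $\Lambda=\{j_0,\dots,j_1\}$ of $\{0,\dots,n-1\}$ we attach the arc $\{e^{i\theta}:\alpha<\theta<\beta\}$, where $\alpha:=\pi(2j_0-1)/n$ and $\beta:=\pi(2j_1+1)/n$, and the M\"obius map
\[
\psi(z):=\vartheta\,\frac{z-e^{i\alpha}}{e^{i\beta}-z},\qquad \vartheta:=e^{i(\beta-\alpha)/2}.
\]
It maps the arc onto $(0,\infty)$ and $\D$ onto the upper half-plane. The harmonic measure of the arc at $z\in\D$ is $1-\pi^{-1}\arg\psi(z)$. The region $\mcD_\Lambda:=\{\Re\psi>0\}$ is symmetric under $z\mapsto1/\bar z$, and inside $\D$ it consists of the points where this harmonic measure exceeds $1/2$. Hence disjoint intervals have disjoint regions.

For $h,\ell\in\N$, let $p$ run through the $q:=2h\ell+1$ integers with $\vert p\vert\le h\ell$, and put
\begin{gather*}
a_p:=2^{p/h}e^{i\pi/4},\qquad t_p:=\psi^{-1}(a_p)\in\D,\\
R(z):=\prod_p\frac{\psi(z)-a_p}{\psi(z)+\bar a_p},\qquad
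E_p(z):=\frac{R(z)}{(z-t_p)R'(t_p)}.
\end{gather*}
We say that $z$ is \emph{$\ell$-central} for $\Lambda$ if $0<\arg\psi(z)\le\pi/4$ and $2^{-\ell}\le\vert\psi(z)\vert\le2^\ell$.

\begin{lemma}\label{lem:interp}
If $z$ is $\ell$-central for $\Lambda$, then $\vert R(z)\vert\le(3/4)^h$ and $\vert E_p(z)\vert\le2^{\ell+3}(3h)^q$. Moreover,
\begin{equation}
\Bigl\vert\kappa(z,\zeta)-\sum_pE_p(z)\kappa(t_p,\zeta)\Bigr\vert\le(3/4)^h\vert\kappa(z,\zeta)\vert,
\qquad\zeta\in\C\setminus\mcD_\Lambda.
\label{eq:interp}
\end{equation}
\end{lemma}

Geometrically spaced zeros go back to Newman \cite{Ne}. For the use of such rational functions in compressing Cauchy matrices, see \cite{BT,BKW}.

Let $s$ be an integer with $8s\le n$. We partition $\{0,\dots,n-1\}$ into $N\le n/s$ intervals, called \emph{cells}, of lengths between $s$ and $2s$. For every cell we use the parameters $h$ and $\ell:=\lceil\log_24s\rceil$, and we call its $q$ points $t_p$ the \emph{auxiliary points} of the cell. We assume $s\ge q^2$; the choice of $s$ in Section \ref{sec:5} will ensure this. Define
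\[
U_\Lambda:=\bigl(E_p(z_j)g_j\bigr)_{j\in\Lambda,\,p}\in\C^{d\vert\Lambda\vert\times rq},\qquad
W_\Lambda:=U_\Lambda^*\Gamma_\Lambda^{-1}U_\Lambda\in\C^{rq\times rq}.
\]
Let $D$, $U$ and $W$ be the block diagonal matrices formed from the $\Gamma_\Lambda$, $U_\Lambda$ and $W_\Lambda$ of all the cells. Let $M^0$ be the matrix, indexed by the auxiliary points, whose block $(t,t')$ is $\kappa(t,t')J$ if $t$ and $t'$ belong to different cells, and zero otherwise.

Next we compress $M^0$. We take the cells, in their natural order, as the leaves of a balanced binary tree, and identify each node with the union of its cells. Consider a node with children $\Lambda'$ and $\Lambda''$. For auxiliary points $t$ of cells in $\Lambda'$ and $t'$ of cells in $\Lambda''$, we replace $\kappa(t,t')$ by $\sum_pE_p(t)\kappa(t_p,t')$, where now $E_p$ and $t_p$ are those of the interval $\Lambda'$ with parameters $h'$ and $\ell'$. We put the adjoint in the block $(t',t)$. Doing this at all nodes, we obtain a Hermitian matrix $M$. Its block between two siblings is an explicit product of rank at most $rq'$, where $q':=2h'\ell'+1$.

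\begin{lemma}\label{lem:approx}
One can choose $h=O(b)$, $h'=O(b^3)$ and $\ell'=O(b)$ so that
\[
\tilde\Gamma:=D+UMU^*\quad\mbox{satisfies}\quad\Vert\Gamma-\tilde\Gamma\Vert\le2^{-6b}.
\]
With this choice, $q=O(b\log 2s)=O(b^2)$ and $q\le q'=O(b^4)$, uniformly in $s$.
\end{lemma}

Lemmas \ref{lem:interp} and \ref{lem:approx} are proved in Appendix \ref{app:B}. The next lemma is the one on which the speed of the algorithm depends.

\begin{lemma}\label{lem:key}
For each cell $\Lambda$, the matrices $U_\Lambda$ and $U_\Lambda^*$ can be applied to a vector with $O(s\log^2s)$ operations. The whole matrix $W_\Lambda$ can also be computed with $O(s\log^2s)$ operations.
\end{lemma}

\begin{proof}[\bf Proof]
We omit the subscript $\Lambda$, and put $\xi_j:=\psi(z_j)$. By (\ref{eq:Eprod}) and (\ref{eq:nodes}) in Appendix \ref{app:B}, we have $\xi_j\ne a_p$ and
\begin{equation}
E_p(z_j)=c_p\,\frac{(\xi_j+\vartheta)R(z_j)}{\xi_j-a_p},
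\label{eq:Ecauchy}
\end{equation}
where $c_p$ does not depend on $j$. The numbers $c_p$ and $R'(t_p)$ take $O(q^2)=O(s)$ operations in all. We split the cell into $O(s/q)$ pieces with at most $q$ elements and use (F2) on each piece. This gives all the $R(z_j)$, and the product of the Cauchy matrix $(1/(\xi_j-a_p))$ or its adjoint with a vector, in $O(s\log^2q)$ operations. The first assertion follows.

Let $\Theta:=\diag(t_pI_r)$, let $F$ be the block column with entries $R(z_j)g_j$, and let $V$ be the block row with entries $I_r/R'(t_p)$. Since $(z_j-t_p)E_p(z_j)=R(z_j)/R'(t_p)$, we have
\[
U\Theta=ZU-FV.
\]
We substitute this in $\Theta^*W\Theta=(U\Theta)^*\Gamma^{-1}(U\Theta)$ and use (\ref{eq:invgen}). With $K:=\Gamma^{-1}F$, we obtain
\begin{equation}
\begin{aligned}
W-\Theta^*W\Theta={}&(U^*H)J(U^*H)^*-V^*(F^*K)V\\
&+(U^*Z^*K)V+V^*(U^*Z^*K)^*.
\end{aligned}
\label{eq:key}
\end{equation}
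The matrices $F$, $H$ and $K$ have only $r$ columns. By Lemma \ref{lem:cell} and the first assertion, the matrices in parentheses therefore cost $O(s\log^2s)$ operations, and the right-hand side is then assembled with $O(q^2)$ more. Finally, the block $(p,p')$ of the left-hand side is $(1-\bar t_pt_{p'})W_{pp'}$, and $1-\bar t_pt_{p'}\ne0$ because $t_p,t_{p'}\in\D$.
\end{proof}

It remains to couple the cells. This is done by the usual recursive elimination for matrices with off-diagonal blocks of low rank (see, e.g., \cite{AD}).

\begin{lemma}\label{lem:red}
The matrix $B:=I+MW$ is invertible. Given $W$ and a vector $v$, one can compute $\det B$ and $B^{-1}Mv$ with $O(Nb^{14})$ operations, uniformly in $s$.
\end{lemma}

\begin{proof}[\bf Proof]
We use the subscript $\Lambda$ also for the principal submatrices that belong to a node $\Lambda$ of the tree. Since $W$ is block diagonal, $B_\Lambda=I+M_\Lambda W_\Lambda$. By Lemma \ref{lem:approx}, $\tilde\Gamma_\Lambda\ge2^{-b-1}I$. From $U_\Lambda B_\Lambda=\tilde\Gamma_\Lambda D_\Lambda^{-1}U_\Lambda$ we see that $B_\Lambda$ is invertible, with
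\begin{equation}
B_\Lambda^{-1}=I-M_\Lambda U_\Lambda^*\tilde\Gamma_\Lambda^{-1}U_\Lambda.
\label{eq:Binv}
\end{equation}

For a cell, $B_\Lambda=I$. For a node with children $\Lambda'$ and $\Lambda''$, we have $B_\Lambda=B^\circ+PQ^*$, where $B^\circ:=\diag(B_{\Lambda'},B_{\Lambda''})$ and the matrices $P$ and $Q$ have $2rq'$ columns. Each of their entries takes $O(q')$ operations, by (\ref{eq:Eprod}). Put $\hat P:=(B^\circ)^{-1}P$ and $\Xi:=I+Q^*\hat P$. Then
\begin{equation}
\begin{gathered}
\det B_\Lambda=\det B^\circ\det\Xi,\qquad \Xi^{-1}=I-Q^*B_\Lambda^{-1}P,\\
B_\Lambda^{-1}=(I-\hat P\,\Xi^{-1}Q^*)(B^\circ)^{-1}.
\end{gathered}
\label{eq:tree}
\end{equation}
We go up the tree, and at each node we compute $\hat P$, and then $\det\Xi$ and $\Xi^{-1}$ by Gaussian elimination. If $\Lambda$ consists of $\nu$ cells, the last formula in (\ref{eq:tree}), used recursively, applies $B_\Lambda^{-1}$ to a vector with $O(\nu q'^2\log n)$ operations. The work at the node is therefore $O(\nu q'^3\log n)$, and the total is $O(Nq'^3\log^2n)=O(Nb^{14})$. The product $Mv$ is computed from the low-rank factors within the same bound.
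\end{proof}

\section{Fast computation of finite predictor coefficients}\label{sec:5}

We first put the pieces together for Pick matrices. No Fourier transform of length $n$ is needed here.

\begin{proposition}\label{prop:solve}
Let $\Gamma$ be a Pick matrix satisfying $(\ref{eq:P})$, and let $\Vert y\Vert\le2^b$. Then $\Gamma^{-1}y$ and $\det\Gamma$ can be computed to $b$ bits with $O(n\log^2b)$ operations.
\end{proposition}

\begin{proof}[\bf Proof]
Take $s:=Cb^{14}$, with an integer $C$ so large that $s\ge q^2$. If $n<8s$, then $\log n=O(\log b)$ and Lemma \ref{lem:cell} gives the result.

Otherwise we use the matrices of Section \ref{sec:4}. The identities of Woodbury and Sylvester give
\begin{equation}
\tilde\Gamma^{-1}y=D^{-1}\bigl(y-UB^{-1}MU^*D^{-1}y\bigr),\qquad
\det\tilde\Gamma=\det D\,\det B.
\label{eq:wood}
\end{equation}
By Lemmas \ref{lem:cell}, \ref{lem:key} and \ref{lem:red}, the right-hand sides are evaluated exactly with
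\[
O(Ns\log^2s+Nb^{14})=O(n\log^2b)
\]
operations. By Lemma \ref{lem:approx}, $\Vert\tilde\Gamma^{-1}y-\Gamma^{-1}y\Vert\le2^{1-3b}$. Also, the $dn\le2^b$ eigenvalues of $\Gamma^{-1}\tilde\Gamma$ are within $2^{-5b}$ of $1$, so that $\vert\det\tilde\Gamma/\det\Gamma-1\vert\le2^{1-4b}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
We assume $(\ref{eq:B})$. Given $\gamma(0),\dots,\gamma(n-1)$ and $y\in\C^{dn}$ with $\Vert y\Vert\le2^b$, one can compute $T_n^{-1}y$ and $\det T_n$ to $b$ bits with $d^2+2d$ DFTs of length $n$ and $O(n\log^2b)$ further operations.
\end{theorem}

\begin{proof}[\bf Proof]
By Proposition \ref{prop:pick}, $\Gamma:=\mcF T_n\mcF^*$ is a Pick matrix, and it satisfies (\ref{eq:P}) with $b$ replaced by $Cb$. Every block of $\mcF e_0$ equals $n^{-1/2}I_d$, so the $g_j$ are obtained from $\mcF u$, which takes $d^2$ DFTs. We now apply Proposition \ref{prop:solve} in the formulas
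\[
T_n^{-1}y=\mcF^*\Gamma^{-1}\mcF y,\qquad\det T_n=e^{d(n-1)}\det\Gamma,
\]
which require $2d$ more DFTs.
\end{proof}

\begin{corollary}\label{cor:pred}
We assume $(\ref{eq:B})$. Then the finite predictor coefficients $\phi_{n,1},\dots,\phi_{n,n}$ and the prediction error covariance $v_n:=\gamma(0)-\sum_{j=1}^n\phi_{n,j}\gamma(j)^*$ can be computed to $b$ bits from $\gamma(0),\dots,\gamma(n)$ with $O(n\log n+n\log^2b)$ operations.
\end{corollary}

\begin{proof}[\bf Proof]
Since $\Vert\gamma(k)\Vert\le\Vert\gamma(0)\Vert\le2^b$, Theorem \ref{thm:main} applies to the $d$ columns of (\ref{eq:YW}).
\end{proof}

The next theorem takes rounding into account. Bit operations are counted on a multitape Turing machine.

\begin{theorem}\label{thm:bit}
In the setting of Theorem $\ref{thm:main}$, let the data be binary fractions with $O(b)$ digits. Then $T_n^{-1}y$ and $\log\det T_n$ can be computed with error at most $2^{-b}$ in $O(nb\log n+nb(\log 2b)^C)$ bit operations.
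\end{theorem}

The proof is in Appendix \ref{app:C}.

\begin{exmp}\label{exmp:cond}
Suppose that the density $w$ of the absolutely continuous part of the spectral measure satisfies $A:=\int_{-\pi}^\pi\Vert w(e^{i\theta})^{-1}\Vert^a\,d\theta/(2\pi)<\infty$ for some $a>0$. The set on which $\Vert w^{-1}\Vert>(2nA)^{1/a}$ has normalized measure at most $1/(2n)$. A vector polynomial $f$ of degree less than $n$ and of $L_2$-norm one satisfies $\vert f\vert^2\le n$ on $\T$, so at most half of the integral of $\vert f\vert^2$ comes from this set. Hence
\[
\tfrac12(2nA)^{-1/a}I\le T_n\le n\,(\operatorname{tr}\gamma(0))\,I,
\]
and (\ref{eq:B}) holds with $b=O(\log n)$. The finite predictor is thus obtained, with an error smaller than any prescribed power of $1/n$, in $O(n\log n)$ operations. This covers ARMA processes with moving-average unit roots, fractional Gaussian noise, and multivariate fractional ARIMA processes with different memory parameters. It also covers spectral densities that are nowhere continuous.
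\end{exmp}

\begin{remark}\label{rem:opt}
If $T$ is a Hermitian Toeplitz matrix with $\Vert T\Vert\le1$ and $\delta:=2^{-b}$, then
\[
\delta^{-1}\{y-(I+\delta T)^{-1}y\}=Ty+O(\delta\Vert y\Vert).
\]
Every Toeplitz matrix is a linear combination of two Hermitian ones, and the DFT is a Toeplitz product up to diagonal factors, since $2jk=j^2+k^2-(j-k)^2$. Thus two calls to any solver for positive definite Toeplitz systems compute a DFT to $b$ bits. Together with Theorem \ref{thm:main}, this shows that the two numerical problems have the same complexity, up to constant factors and the additive term $O(n\log^2b)$.
\end{remark}

\section{Applications}\label{sec:6}

For a real Gaussian process, the log-likelihood of the observations $x=(x_1^\top,\dots,x_n^\top)^\top$ is
\begin{equation}
-\tfrac12\bigl\{dn\log2\pi+\log\det T_n+x^*T_n^{-1}x\bigr\}.
\label{eq:lik}
\end{equation}
It is often replaced by Whittle's approximation, which costs $O(n\log n)$ operations. Theorem \ref{thm:main} shows at once that the exact likelihood can be evaluated at the same order of cost.

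\begin{corollary}\label{cor:lik}
We assume $(\ref{eq:B})$ and $\Vert x\Vert\le2^b$. Then $(\ref{eq:lik})$ can be computed to $b$ bits with $O(n\log n+n\log^2b)$ operations and one logarithm.
\end{corollary}

Squaring the condition number only doubles $b$, so positivity is not a real restriction.

\begin{corollary}\label{cor:ls}
Let $n'\ge n$ and $b\ge\log_2(4dn')$. Let $A=(\beta_{k-j})_{0\le k<n',\,0\le j<n}$ be any block Toeplitz matrix with singular values in $[2^{-b},2^b]$, and let $\Vert y\Vert\le2^b$. Then the minimizer $x$ of $\Vert Ax-y\Vert$ can be computed to $b$ bits with $O(n'\log n'+n\log^2b)$ operations.
\end{corollary}

\begin{proof}[\bf Proof]
We have $x=T^{-1}A^*y$ with $T:=A^*A$. For $j,l\ge1$, the block $(j,l)$ of $T-S_\circ TS_\circ^*$ is
\[
T_{jl}-T_{j-1,l-1}=\beta_{-j}^*\beta_{-l}-\beta_{n'-j}^*\beta_{n'-l}.
\]
Its zeroth block column is obtained from $Te_0$ and $Te_{n-1}$, which, like $A^*y$, are computed by (F1). Hence $T-S_\circ TS_\circ^*=HJH^*$ with $r=4d$ and $\Vert H\Vert\le2^{O(b)}$. Now apply Propositions \ref{prop:pick} and \ref{prop:solve}.
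\end{proof}

The corollary includes nonsingular block Toeplitz systems, block Hankel systems (by reversing the columns), and the least squares fitting of an autoregression of order $n$.

The Durbin--Levinson recursion yields more than the last predictor. It also gives the partial autocorrelations $\phi_{k,k}$, the error covariances $v_k$, and the innovations at all intermediate orders. These are not visible in the Pick matrix, but the factor $\log^2n$ can be avoided for them as well. We run the doubling recursion in the order of time, and store every vector only through its DFT. The next lemma lets us change the length of a transform without returning to the time domain. Its proof, in Appendix \ref{app:D}, uses Gaussian windows in the manner of \cite{DR}.

\begin{lemma}\label{lem:shift}
Let $m$ be a power of two and let $\mu\ge\log_2(4m)$. Given the values of $v(z)=\sum_{k<m}v_kz^k$ at the points $e^{2\pi ij/m}$, one can compute its values at the points $e^{2\pi i(j+1/2)/m}$, with error at most $2^{-\mu}\Vert v\Vert$, in $O(m\log\mu)$ operations.
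\end{lemma}

\begin{theorem}\label{thm:pacf}
We assume $(\ref{eq:B})$ and $\Vert x\Vert\le2^b$. Then all of
\[
\phi_{k,k},\qquad v_{k-1},\qquad x_k-\sum_{j=1}^{k-1}\phi_{k-1,j}x_{k-j},\qquad k\in\{1,\dots,n\},
\]
can be computed to $b$ bits from $\gamma(0),\dots,\gamma(n)$ and $x$ with $O(n\log n\log b)$ operations.
\end{theorem}

\begin{proof}[\bf Proof]
Let $A:=\diag(T_n,I)$, where the identity block is chosen so that the number of block rows is the power of two in $(n,2n]$. The matrix $A-SAS^*$ vanishes outside the block rows and columns $0$ and $n$. It is therefore of the form $HJH^*$ with $4d$ columns, and $A=\mcA_S(G)$ with $G=(I-S)^{-1}H$. We append the vector $x$, padded with zeros, to $G$ as an extra column, and we border $J$ by zeros. This leaves $A$ unchanged.

By (\ref{eq:calls}), the first $n$ pivots are $v_0,\dots,v_{n-1}$, and the extra column of the reduced rows gives the innovations. If we use $(\gamma(l-j))_{j,l}$ in place of $T_n$ and the $d$ columns of $(\gamma(1),\dots,\gamma(n))^*$ in place of $x$, then $\phi_{k,k}^*$ is the inverse of the pivot with index $k-1$ times the extra columns of the corresponding reduced row. So it suffices to run the doubling recursion for $Z=S$ with the accuracy required in Lemma \ref{lem:err}, that is, with $\mu=O(b\log n)=O(b^2)$.

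We identify a scalar sequence of length $m$ with a polynomial of degree less than $m$, and store it by its values at the $m$th roots of unity. Each of the following tasks takes $O(m\log\mu)$ operations.
\begin{itemize}
\item[(a)] \emph{Concatenation.} By Lemma \ref{lem:shift} we obtain the values of $v'$ and $v''$ at the $2m$th roots of unity, and hence those of $v=v'+z^mv''$.
\item[(b)] \emph{Splitting.} The values of this $v$ at the even $2m$th roots of unity are those of $v'+v''$. Its values at the odd ones are those of $v'-v''$, and Lemma \ref{lem:shift}, after a rotation, transfers them to the even ones. This gives $v'$ and $v''$.
\item[(c)] \emph{Multiplication modulo $z^m$.} Concatenate both factors with zero, multiply the values, and split.
\item[(d)] \emph{Reversal and conjugation of the coefficients.} The results are $z^{m-1}v(1/z)$ and $\overline{v(\bar z)}$, whose values are read off directly.
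\end{itemize}
By (\ref{eq:AZ}), $\mcA_S(G)=L\diag(J,\dots,J)L^*$, where $L$ is the lower triangular block Toeplitz matrix with first block column $(I-S)G$. Reversal transposes a scalar Toeplitz matrix and interchanges $S$ and $S^*$. Hence products with $\mcA_S(\cdot)$ and $\mcA_{S^*}(\cdot)$, and so all the nonrecursive work in a call of size $m$, reduce to $O(1)$ tasks (a)--(d) on sequences of norm $2^{O(b)}$.

The resulting errors are at most $2^{O(b)-\mu}$. This includes the error made in extracting $G_1$ from $G$, which is allowed for in the proof of Lemma \ref{lem:err}. For $m=1$, the stored value is the sequence itself, so the pivots and reduced rows are obtained directly. The initial transforms cost $O(n\log n)$, and each of the $O(\log n)$ levels costs $O(n\log\mu)=O(n\log b)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:err}}\label{app:A}

We put $\varepsilon:=2^{-\mu}$, and measure a tuple of matrices by the largest of their norms. We prove slightly more than is stated, by allowing an error $\varepsilon$ also when $G_1$ is passed to the call in step (1).

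For the call that treats $\Lambda$, let $G^\Lambda$ be its exact input, and let $\Phi_\Lambda(G')$ be the tuple of exact outputs for an arbitrary input $G'$. By (\ref{eq:calls}), $\Vert G^\Lambda\Vert\le2^{4b}$, and the matrix of the call lies between $2^{-b}I$ and $2^bI$. The matrix generated by $G'$ is Hermitian and depends quadratically on $G'$, and $\sum_k\Vert Z^k\Vert^2=O(n)$. By (\ref{eq:calls}) again, each component of $\Phi_\Lambda(G')$ is an expression of bounded length in submatrices of $G'$, submatrices of that matrix, and inverses of its leading principal submatrices.

Hence there is $L=2^{O(b)}$, with $L\ge8$ and the same for all calls, that has two properties. First, $\Phi_\Lambda$ is defined and $L$-Lipschitz within distance $1/L$ of $G^\Lambda$. Second, steps (2) and (4) are $L$-Lipschitz within distance $1$ of their exact arguments.

Put $\rho_k:=L^{-3k-1}$ and $\varepsilon_k:=L^{5k}\varepsilon$. We claim that, if $\vert\Lambda\vert\le2^k$, $\varepsilon\le L^{-8k}$ and $\Vert G'-G^\Lambda\Vert\le\rho_k$, then the computed outputs for the input $G'$ are within $\varepsilon_k$ of $\Phi_\Lambda(G')$. For $\vert\Lambda\vert=1$ this is the hypothesis. Otherwise we argue by induction on $k$, comparing the computation with the exact recursion started from $G'$.

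The outputs of step (1) have error at most $\varepsilon_{k-1}+L\varepsilon\le2L\varepsilon_{k-1}$. The result of step (2) therefore has error at most $3L^2\varepsilon_{k-1}$. Its distance from the input given by (\ref{eq:calls}) is at most
\[
3L^2\varepsilon_{k-1}+L^2\rho_k\le\rho_{k-1},
\]
so the induction hypothesis applies to step (3). By the Lipschitz property of the exact map, the outputs of that step have error at most $\varepsilon_{k-1}+3L^3\varepsilon_{k-1}$. After step (4), all errors are at most $5L^4\varepsilon_{k-1}\le\varepsilon_k$. This proves the claim.

For $k=\lceil\log_2m\rceil$, the assumption on $\mu$ gives $\varepsilon\le L^{-8k}$, and hence $\varepsilon_k\le\varepsilon^{3/8}$. \qed

\section{Proofs of Lemmas \ref{lem:interp} and \ref{lem:approx}}\label{app:B}

If $\xi=\psi(z)$ and $\xi'=\psi(z')$, then $z=(\xi e^{i\beta}+\vartheta e^{i\alpha})/(\xi+\vartheta)$, and so
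\begin{equation}
z-z'=\frac{\vartheta(e^{i\beta}-e^{i\alpha})(\xi-\xi')}{(\xi+\vartheta)(\xi'+\vartheta)}.
\label{eq:diff}
\end{equation}
Using this for $z-t_p$ and for $\psi'(t_p)$, we find that
\begin{equation}
E_p(z)=\frac{\xi+\vartheta}{a_p+\vartheta}\cdot\frac{a_p+\bar a_p}{\xi+\bar a_p}
\prod_{p'\ne p}\frac{\xi-a_{p'}}{\xi+\bar a_{p'}}\cdot\frac{a_p+\bar a_{p'}}{a_p-a_{p'}}.
\label{eq:Eprod}
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{lem:interp}]
We have
\[
1-\left\vert\frac{\xi-a_p}{\xi+\bar a_p}\right\vert^2=\frac{4\Re\xi\,\Re a_p}{\vert\xi+\bar a_p\vert^2}.
\]
Thus each factor of $R$ has modulus less than $1$ in $\mcD_\Lambda$, equal to $1$ on its boundary, and at least $1$ elsewhere. If $z$ is $\ell$-central, then $1/2\le\vert a_p/\xi\vert\le2$ for at least $h$ values of $p$. For these, the right-hand side is at least $2\vert\xi a_p\vert/(\vert\xi\vert+\vert a_p\vert)^2\ge4/9$. Hence $\vert R(z)\vert\le(5/9)^{h/2}\le(3/4)^h$.

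In (\ref{eq:Eprod}) we have $\vert\xi+\vartheta\vert\le2^{\ell+1}$ and $\vert\xi+\bar a_p\vert\ge\Re a_p$. Since $0<\arg\vartheta<\pi$, we also have $\vert a_p+\vartheta\vert\ge2^{-1/2}$. Finally,
\[
\left\vert\frac{a_p+\bar a_{p'}}{a_p-a_{p'}}\right\vert\le\frac{2^{1/h}+1}{2^{1/h}-1}\le3h.
\]
These inequalities give the bound for $E_p(z)$.

The zeros and poles of $R$ are simple and lie in $\D$, so $1/R(z)$ is a constant plus $\sum_p1/\{R'(t_p)(z-t_p)\}$. We subtract the value at $\eta$ and multiply by $R(z)/(z-\eta)$, to get
\[
\frac{1}{z-\eta}\left(1-\frac{R(z)}{R(\eta)}\right)=\sum_p\frac{E_p(z)}{t_p-\eta}.
\]
For $\eta=1/\bar\zeta$, this says that
\[
\kappa(z,\zeta)-\sum_pE_p(z)\kappa(t_p,\zeta)=\kappa(z,\zeta)\frac{R(z)}{R(1/\bar\zeta)},
\]
and the case $\zeta=0$ follows by continuity. If $\zeta\notin\mcD_\Lambda$, then $\vert R(1/\bar\zeta)\vert\ge1$, and (\ref{eq:interp}) follows.
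\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:approx}]
\emph{Step 1: the geometry of a cell.} Let $\Lambda$ be a cell and $j\in\Lambda$. Then
\[
\psi(z_j)=\frac{\sin(u+iv)}{\sin(u'-iv)},\qquad v=\frac1{2n},\qquad
\frac{\pi}{2n}\le u,u'\le\frac{2\pi s}{n}\le\frac\pi4,
\]
where $u=\pi(j-j_0+\frac12)/n$ and $u'=\pi(j_1-j+\frac12)/n$. We have $\tan\arg\sin(u+iv)=\tanh v/\tan u\le1/\pi$ and $\vert\sin(u+iv)\vert^2=\sin^2u+\sinh^2v$. Therefore
\begin{equation}
0<\arg\psi(z_j)\le\frac2\pi<\frac\pi4,\qquad\frac1{4s}\le\vert\psi(z_j)\vert\le4s,
\label{eq:nodes}
\end{equation}
so that $z_j$ is $\ell$-central.

The arc has length at most $\pi/2$, so $\mcD_\Lambda$ is a disk of radius at most $1$. Suppose that $2^{-\ell}\le\vert\xi\vert\le2^\ell$ and that the angle between $\xi$ and $\xi'$ is at least $\pi/4$. Then (\ref{eq:diff}) gives $\vert z-z'\vert\ge c(s/n)2^{-\ell}\ge c/n$. Consequently,
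\begin{equation}
\operatorname{d}(z_j,\partial\mcD_\Lambda)\ge\frac cn,\qquad
\operatorname{d}(1/\bar z_j,\partial\mcD_\Lambda)\ge\frac cn,\qquad
1-\vert t_p\vert\ge\frac cn,
\label{eq:dist}
\end{equation}
where $\operatorname{d}$ denotes the Euclidean distance.

\emph{Step 2: the matrix $M^0$.} Let $j\in\Lambda$ and $l\in\hat\Lambda$, where $\hat\Lambda$ is another cell. We mark the objects attached to $\hat\Lambda$ by a hat. The function
\[
f(\zeta):=\sum_p\overline{E_p(z_j)\kappa(t_p,\zeta)}
\]
is holomorphic near the closure of $\mcD_{\hat\Lambda}$, because its poles $1/\bar t_p$ lie in $\mcD_\Lambda$. On this closure, (\ref{eq:dist}) and (\ref{eq:interp}) give
\[
\vert f(\zeta)\vert\le Cn,\qquad\vert\overline{f(\zeta)}-\kappa(z_j,\zeta)\vert\le Cn(3/4)^h.
\]
By the residue theorem,
\[
f(z_l)-\sum_p\hat E_p(z_l)f(\hat t_p)
=\frac{\hat R(z_l)}{2\pi i}\int_{\partial\mcD_{\hat\Lambda}}\frac{f(\zeta)\,d\zeta}{\hat R(\zeta)(\zeta-z_l)}.
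\]
Since $\vert\hat R\vert=1$ on the contour, the right-hand side is at most $Cn^2(3/4)^h$ in modulus. Thus
\[
\Bigl\vert\kappa(z_j,z_l)-\sum_{p,p'}E_p(z_j)\kappa(t_p,\hat t_{p'})\overline{\hat E_{p'}(z_l)}\Bigr\vert\le Cn^2(3/4)^h.
\]
The double sum, multiplied by $g_jJg_l^*$, is the block $(j,l)$ of $UM^0U^*$. It follows that $\Vert\Gamma-D-UM^0U^*\Vert\le2^{O(b)}(3/4)^h$, which is at most $2^{-6b-1}$ for a suitable $h=O(b)$. Since $\ell\le\log_2n\le b$, we have $q=O(b^2)$.

\emph{Step 3: the matrix $M$.} Let $\Lambda'$, $\Lambda''$, $t$ and $t'$ be as in the definition of $M$. At $t$, the arc of its own cell has harmonic measure $3/4$, so the arc of $\Lambda'$ has harmonic measure at least $3/4$. By (\ref{eq:dist}), the distance from $t$ to each endpoint of this arc lies between $c/n$ and $2$. Hence $t$ is $\ell'$-central for $\Lambda'$, with $\ell'=\lceil\log_2Cn\rceil$. At $t'$, the same arc has harmonic measure at most $1/4$, so $t'\notin\mcD_{\Lambda'}$.

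By (\ref{eq:interp}) and (\ref{eq:dist}), every block of $M-M^0$ has norm at most $Cn(3/4)^{h'}$. By Lemma \ref{lem:interp}, $\Vert U\Vert\le2^{O(b)}(3h)^q$. There are $Nq\le n$ auxiliary points, and so
\[
\Vert U(M-M^0)U^*\Vert\le2^{O(b)}(3h)^{2q}(3/4)^{h'}.
\]
This is at most $2^{-6b-1}$ for a suitable $h'=O(b^3)$ with $h'\ge h$.
\end{proof}

\section{Proof of Theorem \ref{thm:bit}}\label{app:C}

We write $\tilde O(x)$ for $x(\log 2x)^{O(1)}$, and use the following known results.
\begin{itemize}
\item[(F3)] Two integers with $m$ digits are multiplied in $O(m\log m)$ bit operations \cite{HH}. Quotients, and values of the elementary functions on compact sets, are obtained to $m$ bits in $\tilde O(m)$ bit operations.
\item[(F4)] For $b\ge\log_2n$, a DFT of length $n$ with data and accuracy of $O(b)$ bits reduces to $O(1)$ products of integers with $O(nb)$ digits and $O(n)$ operations on numbers with $O(b)$ digits \cite{Sc}.
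\item[(F5)] A polynomial of degree $q$ with coefficients bounded by $2^\tau$ can be evaluated at $q$ points of modulus at most $2^\sigma$, where $\sigma,\tau\ge1$, with error $2^{-\mu}$ in $\tilde O(q(\mu+\tau+q\sigma))$ bit operations. It suffices to know the data to $\tilde O(\mu+\tau+q\sigma)$ bits \cite{Ki,KS}.
\end{itemize}
We also use an elementary principle. Suppose that a computation consists of $k$ successive stages, each of which is $2^L$-Lipschitz within distance $2^{-L}$ of its exact arguments. If every stage is performed with error $2^{-\mu}$, where $\mu\ge(k+1)(L+1)$, then the final error is at most $2^{k(L+1)-\mu}$.

We follow the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:solve}, with $s$ a sufficiently high fixed power of $b$, to be chosen below. Then $\log s=O(\log b)$ and $q=\tilde O(b)$.

\emph{The Fourier transforms.} By (F3) and (F4), they cost $O(nb\log n)+n\tilde O(b)$ at an accuracy of $Cb$ bits. The rounded $g_j$ define another Pick matrix, which is within $2^{O(b)-Cb}$ of $\Gamma$. For large $C$, we may therefore treat them as exact data.

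\emph{The work inside the cells.} We use $\tilde O(b)$ bits. By Lemma \ref{lem:err}, this suffices for the recursion in Lemma \ref{lem:cell}, which has depth $O(\log b)$. Its Toeplitz products are computed by (F4).

In the proof of Lemma \ref{lem:key}, the numbers $\xi_j$ and $a_p$ have modulus at most $8s$. By (\ref{eq:nodes}), the numbers $\xi_j-a_p$ and $\xi_j+\bar a_p$ have modulus at least $c/s$. A product of $q$ linear factors, or a sum of $q$ simple fractions, is formed in $O(\log q)$ stages of polynomial products. All coefficients in these stages are bounded by $2^{\tilde O(b)}$. The numerators and denominators are evaluated by (F5), and the denominators have modulus at least $(c/s)^q=2^{-\tilde O(b)}$.

The remaining steps, namely the scalings in (\ref{eq:Ecauchy}) and the use of (\ref{eq:key}), form a bounded number of stages. By Lemma \ref{lem:interp} and (\ref{eq:dist}), their arguments and the reciprocals of their divisors are bounded by $2^{\tilde O(b)}$. The constants $c_p$ and $R'(t_p)$ cost $b^{O(1)}$ bit operations, with an exponent independent of $s$.

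Thus $W$, $\log\det D$, and products of $D^{-1}$, $U$ or $U^*$ with vectors of norm $2^{\tilde O(b)}$ can be obtained, to any accuracy of $\tilde O(b)$ bits, in $n\tilde O(b)$ bit operations. This argument also covers the case $n<8s$.

\emph{The reduced system.} We have $\Vert M\Vert\le2^{O(b)}$ and, by (\ref{eq:Binv}), $\Vert B_\Lambda^{-1}\Vert\le2^{\tilde O(b)}$ for every node $\Lambda$. Therefore, if $W$ and $U^*D^{-1}y$ are computed with sufficiently many, but still $\tilde O(b)$, bits, then these bounds persist and the results in (\ref{eq:wood}) change by less than $2^{-Cb}$. We treat the rounded values as exact data.

The algorithm of Lemma \ref{lem:red} then consists of $O(\log^2n)$ successive stages. Each stage evaluates the entries (\ref{eq:Eprod}), or forms matrix products, or takes inverses and log-determinants of the matrices $\Xi$. By Lemma \ref{lem:interp} and (\ref{eq:tree}), all matrices that occur, including $\Xi^{-1}$, have norm at most $2^{b^{O(1)}}$. Hence $b^{O(1)}$ bits suffice. The inverse and determinant of a rounded $\Xi$ can be computed exactly in polynomial time. The whole part costs at most $Nb^{C'}$ bit operations, where $C'$ does not depend on $s$ because $\log_2s\le b$. We choose $s\ge b^{C'}$, which makes this $O(n)$.

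Moving data on the tapes costs at most a power of the logarithm of the array length. That logarithm is $O(\log b)$ inside a cell and $O(b)$ in the reduced system, so the bounds above are unchanged. \qed

\section{Proof of Lemma \ref{lem:shift}}\label{app:D}

It suffices to obtain the error $O(m^22^{-\mu})\Vert v\Vert$, since we may then replace $\mu$ by $C\mu$. If $m\le C\mu^2$, we use two DFTs. Otherwise let $\nu$ be the power of two in $[\mu,2\mu)$, and put $\delta:=\pi/(2\nu)$.

We need two trigonometric polynomials $\lambda$ and $\chi$, of degree $O(\mu^2)$ and bounded by a constant, such that
\begin{align*}
\lambda(\theta)&=1+O(2^{-\mu}),&&\vert\theta\vert\le\delta,\\
\lambda(\theta)&=O(2^{-\mu}),&&2\delta\le\vert\theta\vert\le\pi,\\
\chi(\theta)&=e^{i\theta/2}+O(2^{-\mu}),&&\delta\le\theta\le2\pi-\delta.
\end{align*}
Let $\tau:=\delta/(4\sqrt\mu)$. We take the $2\pi$-periodic extensions of the indicator of $[-3\delta/2,3\delta/2]$ and of the function $e^{\tau^2/8+i\theta/2}$ on $(0,2\pi)$, and convolve them with the normal density of variance $\tau^2$. This density has mass at most $2e^{-2\mu}$ outside $[-\delta/2,\delta/2]$, so the three relations hold for the results. The convolution multiplies the $l$th Fourier coefficient by $e^{-l^2\tau^2/2}$. Hence we may truncate both Fourier series at $\vert l\vert\le16\mu/\delta=O(\mu^2)$, and this defines $\lambda$ and $\chi$.

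Put $\theta_k:=2\pi k/m$. Our task is to multiply $v_k$ by $e^{i\theta_k/2}$ for $0\le k<m$, working only with the values of $v$. Multiplying $v_k$ by $\lambda(\theta_k)$ or by $\chi(\theta_k)$ is a cyclic convolution of the values with a filter of length $O(\mu^2)$. By (F1), it costs $O(m\log\mu)$ operations.

Let $\mathcal K$ be the set of those $k$ for which $\theta_k$ is within $\delta$ of $2\pi\Z$. We filter by $\lambda$, keep every $\nu$th value, and take an inverse DFT of length $m/\nu$. Decimation adds together the coefficients whose $\theta_k$ differ by multiples of $2\pi/\nu=4\delta$. By the properties of $\lambda$, we therefore obtain each $v_k$ with $k\in\mathcal K$ up to an error $O(\nu2^{-\mu})\Vert v\Vert$.

Conversely, suppose that we are given coefficients supported on $\mathcal K$. We take a DFT of length $m/\nu$, insert zeros, multiply by $\nu$, and filter by $\lambda$. This gives the values of the corresponding polynomial at all the $m$th roots of unity, with a relative error $O(\nu2^{-\mu})$. The short transforms cost $O((m/\nu)\log m)=O(m)$ operations.

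Now let $v'(z):=\sum_{k\in\mathcal K}v_kz^k$. We compute its coefficients, and from them the values of both $v'(z)$ and $v'(e^{i\pi/m}z)$. The coefficients of $v-v'$ vanish on $\mathcal K$, so filtering it by $\chi$ gives the values of $(v-v')(e^{i\pi/m}z)$. The sum of the two shifted parts is the required result, with error $O(m^22^{-\mu})\Vert v\Vert$. \qed

\end{document}
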